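\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{slicetheorem}{Slice Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fol}{\mathcal{F}}

\title[Nilpotency of leaves]{A short proof of the nilpotency of leaves of singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radeschi and Khalili Samani proved that, in a closed singular Riemannian foliation of a compact, simply connected manifold, each principal leaf is a nilpotent space and each leaf has a nilpotent finite cover. We give a short proof which starts from the local structure of the foliation and assumes no earlier result on fundamental groups of leaves. The same argument yields their two theorems on those groups.
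\end{abstract}

\maketitle

\section{Introduction}

The orbits of a compact connected group of isometries are the basic example of a singular Riemannian foliation. The leaves of a general foliation of this kind need not be homogeneous, and one would like to know which topological properties of orbits they share.

For closed foliations of compact, simply connected manifolds, Galaz-Garcia and Radeschi \cite{GGR15} showed that a principal leaf has nilpotent fundamental group. Building on their proof, Radeschi and Khalili Samani \cite[Theorem A]{RKS24} obtained the following result. It answers part of a question of Grove, Wilking and Yeager \cite[Problem 4.8]{GWY19}, and was later applied to rational ellipticity in \cite{KSR23}.

\begin{maintheorem}\label{T:A}
Let $M$ be a compact, simply connected Riemannian manifold with a closed singular Riemannian foliation $\fol$.
\begin{enumerate}
\item Every principal leaf $L_0$ is a nilpotent space. In fact, $\pi_1(L_0)$ is nilpotent of class at most two and acts trivially on $\pi_n(L_0)$ for $n\geq 2$.
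\item Every leaf has a finite cover which is a nilpotent space.
\end{enumerate}
\end{maintheorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{T:A}. The proof in \cite{GGR15,RKS24} applies the Borel construction to the Molino bundle of the regular stratum $M_0$, to get a homotopy fibration $L_0\to M_0\to B$ over Haefliger's classifying space of the orbifold $M_0/\fol$. It then produces two kinds of generators of $\pi_1(L_0)$, coming from $\pi_2(B)$ and from circles around singular strata. Nilpotency of $\pi_1(L_0)$ is deduced from a structure theorem for the group they generate, and the action of each kind on $\pi_n(L_0)$ is treated separately.

We use neither this fibration nor the structure theorem. Our argument has three steps.
\begin{enumerate}
\item The homotopy groups of principal leaves can be transported along paths in $M_0$, by ordinary change of base point in tubular neighbourhoods.
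\item A loop in $L_0$ is homotopic in $M_0$ to a product of conjugates of circles around singular strata. Transport around such a circle fixes the higher homotopy groups and all squares in the fundamental group. Hence $\pi_1(L_0)$ acts trivially on the former, and its squares are central. This gives the first part of the theorem.
\item For an arbitrary leaf $L$, the second part is read off from the map $L\to BK$ which classifies the bundle in the Slice Theorem. No action on the homotopy groups of the fiber of $L_0\to L$ has to be considered.
\end{enumerate}

Several ingredients come from earlier work. The use of circles around strata of codimension two goes back to Lytchak \cite[Section 5]{Lyt10}, and the relations which they satisfy in the fundamental group of a leaf were found in \cite[Section 4]{GGR15}. From \cite{RKS24} we take the argument that these circles act trivially on higher homotopy groups, the filtration of $\pi_n(L)$ by two terms, and the idea of looking at squares. The transport in the first step is an elementary form of the classical fact that the holonomy covers of the leaves of a regular Riemannian foliation fit together into a fiber bundle \cite{Win83}. We prove everything that we need from these sources.

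The other two theorems of \cite{RKS24} follow quickly from the same argument. The first describes the fundamental group of a principal leaf.

\begin{maintheorem}\label{T:B}
In the setting of Theorem \ref{T:A}, one has $\pi_1(L_0)\cong A\times K_2$ with $A$ abelian and $K_2$ a finite $2$-group. For every such splitting,
\begin{equation}\label{E:K2}
K_2\cong (T\times G_1\times\cdots\times G_r)/\Z_2^r,
\end{equation}
where $r\geq 0$, $T$ is a finite abelian $2$-group, and each $G_i$ is a central product of one or more quaternion groups $Q_8$ and at most one dihedral group $D_8$.
\end{maintheorem}

The splitting is \cite[Theorem A]{GGR15}. Formula \eqref{E:K2} implies \cite[Theorem B]{RKS24}, which also allows factors $\Z_4$ in the groups $G_i$ and in the denominator. The last result, \cite[Theorem C]{RKS24}, drops simple connectivity.

\begin{maintheorem}\label{T:C}
Let $M$ be a compact Riemannian manifold with a closed singular Riemannian foliation. If $\pi_1(M)$ is virtually nilpotent, then so is $\pi_1(L)$ for every leaf $L$.
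\end{maintheorem}

Section \ref{S:prelim} states the standard facts on which the proofs rest. Section \ref{S:leaves} contains the proof of Theorem \ref{T:A}. Theorems \ref{T:B} and \ref{T:C}, which play no role in that proof, are derived in Sections \ref{S:pi1} and \ref{S:virtual}.

\section{Preliminaries}\label{S:prelim}

Throughout, $M$ is a compact, connected Riemannian manifold and $\fol$ is a closed singular Riemannian foliation of $M$. We do not assume that $M$ is simply connected unless we say so.

\subsection{Singular Riemannian foliations}\label{SS:srf}

Thus $\fol$ divides $M$ into compact connected submanifolds, the leaves. Their tangent spaces are spanned by smooth vector fields tangent to all leaves, and a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. We write $L_p$ for the leaf through $p$. For the following facts, see \cite[Chapter 6]{Mol88}.

A \emph{stratum} is a component of the union of the leaves of a given dimension. There are finitely many strata, and they are embedded submanifolds. The leaves of maximal dimension are called \emph{regular}, and form a single open and dense stratum $M_0$. The other strata, called \emph{singular}, have codimension at least two. The \emph{holonomy cover} of a regular leaf is the normal cover defined by the kernel of its holonomy representation. A regular leaf is \emph{principal} if its holonomy is trivial.

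Let $V$ be the normal space to $L_p$ at $p$, and identify a small open ball $D\subseteq V$ about the origin with $\exp_p(D)$. The components of the intersections of the leaves with $D$ extend by rescaling to a singular Riemannian foliation $\fol_p$ of the Euclidean space $V$. The points which are leaves of $\fol_p$ form a linear subspace $V_0$. Each leaf of $\fol_p$ has constant distance from each point of $V_0$, so it lies in a set $\{w\}\times S$, where $w\in V_0$ and $S$ is a sphere about the origin of $V_0^\perp$.

\subsection{The Slice Theorem}\label{SS:slice}

By a \emph{tube} we mean a sufficiently small open $\epsilon$-neighbourhood of a leaf. Tubes are unions of leaves. They are described by Mendes and Radeschi \cite[Theorem A]{MR19} as follows.

\begin{slicetheorem}
Let $K\subseteq \mathrm{O}(V)$ be the compact group of linear isometries preserving each intersection of a leaf with $D$. There is a principal $K$-bundle $P\to L_p$ and a diffeomorphism from a tube $U$ around $L_p$ to $P\times_K D$ which takes each leaf $L'\subseteq U$ to $P\times_K(L'\cap D)$.
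\end{slicetheorem}

In particular, each leaf $L'\subseteq U$ is a fiber bundle over $L_p$ with compact fiber $L'\cap D$.

If $L_p$ is regular, this is the local Reeb stability theorem. Indeed, the sets $L'\cap D$ are then finite. So $K$ has finite orbits and is finite, and the leaves in $U$ are the images $P/K_v$ of the sets $P\times\{v\}$. The stabilizer $K_v$ is trivial for generic $v$, so $P$ is connected. The holonomy group of $P/K_v$ is $K_v$, because a linear map is determined by its germ at $v$. In summary:
\begin{itemize}
\item[(R)] If $L_p$ is regular, then $q\colon P\times D\to U$ is a connected normal cover, and its restriction to each $P\times\{v\}$ is the holonomy cover of a leaf.
\end{itemize}
We also see that the union of the principal leaves is dense in $M$.

\subsection{Nilpotent spaces}

A path $c$ from $x$ to $y$ in a space $X$ gives change of base point isomorphisms $c_\#\colon\pi_n(X,y)\to\pi_n(X,x)$ for $n\geq1$, and these are natural with respect to maps of spaces. For loops, this is the action of $\pi_1(X)$ on $\pi_n(X)$, which is conjugation when $n=1$. A connected space $X$ is \emph{nilpotent} if $\pi_1(X)$ is nilpotent and each $\pi_n(X)$, $n\geq 2$, has a finite filtration by invariant subgroups with trivial action on the successive quotients.

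\section{Nilpotency of the leaves}\label{S:leaves}

\subsection{Transport of homotopy groups}

We first extend change of base point to paths which do not stay in one leaf.

\begin{lemma}\label{L:transport}
Fix $n\geq1$. To each path $c$ in $M_0$ from $x$ to $y$, with $L_x$ and $L_y$ principal, one can assign a group isomorphism $\tau_c\colon\pi_n(L_y,y)\to\pi_n(L_x,x)$ so that:
\begin{enumerate}
\item $\tau_{cc'}=\tau_c\tau_{c'}$, and $\tau_c$ depends only on the homotopy class of $c$ in $M_0$ relative to its endpoints;
\item $\tau_c=c_\#$ if $c$ lies in a leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in M_0$, let $\Pi(x)\subseteq\pi_n(L_x,x)$ be the image of $\pi_n$ of the holonomy cover of $L_x$. This is the whole group if $L_x$ is principal.

Let $U$ be a tube around a regular leaf, and let $x=q(u,v)\in U$. Since $P\times\{v\}\hookrightarrow P\times D$ is a homotopy equivalence, (R) shows that the inclusion $L_x\hookrightarrow U$ maps $\Pi(x)$ isomorphically onto
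\[
q_*\pi_n\big(P\times D,(u,v)\big)\subseteq\pi_n(U,x).
\]
Change of base point in $U$ preserves this family of subgroups, because paths lift to $P\times D$. Thus a path $c$ in $U$ from $x$ to $y$ defines an isomorphism $\tau_c\colon\Pi(y)\to\Pi(x)$. For paths and homotopies in $U$, property (1) is clear, and (2) holds by naturality.

Again by naturality, $\tau_c$ is unchanged if $U$ is replaced by another tube $U'\subseteq U$ containing $c$. The intersection of two tubes contains a tube around each of its leaves. Therefore two tubes define the same $\tau_c$ for short paths in their intersection, and hence for all paths in it. We can now define $\tau_c$ for any path in $M_0$ by cutting it into pieces which lie in tubes. Homotopy invariance follows by cutting a homotopy into small squares.
\end{proof}

\subsection{Circles in principal leaves}

\begin{definition}
Suppose that $\phi\colon L'\to L$ is a fiber bundle with one-dimensional fibers, where $L'$ is a principal leaf. A loop which runs once around a component of a fiber, in either direction, is called a \emph{fiber circle}.

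An element $k$ of a group is \emph{nearly central} if each conjugate of $k$ equals $k$ or $k^{-1}$.
\end{definition}

A nearly central element commutes with every square, since $gkg^{-1}=k^{\pm1}$ implies $g^2kg^{-2}=k$.

\begin{lemma}\label{L:circle}
A fiber circle $k$ based at $x\in L'$ is nearly central in $\pi_1(L',x)$, and it acts trivially on $\pi_n(L',x)$ for $n\geq2$.
\end{lemma}

\begin{proof}
Let $g$ be a loop in $L'$ at $x$. By local triviality of $\phi$, we can slide $k$ through fiber circles based at $g(t)$. It returns to the same component of the same fiber, possibly with the opposite orientation. So $g^{-1}kg=k^{\pm1}$.

For $n\geq2$ the fiber has trivial $\pi_n$, so $\phi_*$ is injective on $\pi_n(L',x)$. As $\phi\circ k$ is constant, every $\alpha\in\pi_n(L',x)$ satisfies $\phi_*(k_\#\alpha)=\phi_*\alpha$. Hence $k_\#\alpha=\alpha$.
\end{proof}

\begin{lemma}\label{L:disk}
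A loop $\gamma$ in $M_0$ which is null-homotopic in $M$ is homotopic in $M_0$, relative to its base point, to a product $\prod_i c_ik_ic_i^{-1}$, where the $c_i$ are paths in $M_0$ and the $k_i$ are fiber circles.
\end{lemma}

\begin{proof}
Let $p$ lie in a stratum $\Sigma$ of codimension two, and let $U=P\times_KD$ be a tube around $L_p$. Then $\Sigma\cap U=P\times_K(V_0\cap D)$, so $\dim V_0^\perp=2$. By Section \ref{SS:srf}, the leaves of $\fol_p$ outside $V_0$ are the circles $\{w\}\times S$. So all leaves in $U\setminus\Sigma$ have the same dimension, and they are regular because $M_0$ is dense. Some of them are principal, so some of the circles $\{w\}\times S$ in $D$ are fiber circles. Trivializing $P$ over a ball $O\subseteq L_p$ about $p$, we get a neighbourhood $W=O\times D$ of $p$ such that
\[
W\cap M_0=W\setminus\Sigma=O\times(D\setminus V_0).
\]
This set is connected, and its fundamental group is generated by a fiber circle.

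Now take $\gamma$ smooth, and fill it with a smooth disk transverse to the singular strata. The disk misses the strata of codimension greater than two. The preimage of $M\setminus M_0$ is compact, and it is discrete by transversality and the local description above, so it is finite. Hence $\gamma$ is homotopic in $M_0$ to a product of conjugates of small loops around these points. Each small loop lies in some $W\cap M_0$, where it is freely homotopic to a power of a fiber circle.
\end{proof}

\subsection{Proof of Theorem \ref{T:A}}

The three lemmas combine as follows.

\begin{proposition}\label{P:key}
Let $L_0$ be a principal leaf, and let $\gamma\in\pi_1(L_0)$ have trivial image in $\pi_1(M)$. Then $\gamma$ acts trivially on $\pi_n(L_0)$ for $n\geq2$, and $\gamma$ is a product of nearly central elements of $\pi_1(L_0)$. In particular, $\gamma$ commutes with every square in $\pi_1(L_0)$.
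\end{proposition}

\begin{proof}
By Lemmas \ref{L:transport} and \ref{L:disk}, the action of $\gamma$ on $\pi_n(L_0)$, $n\geq 1$, is
\[
\gamma_\#=\tau_\gamma=\prod_i\tau_{c_i}\,(k_i)_\#\,\tau_{c_i}^{-1}.
\]
We apply Lemma \ref{L:circle}. For $n\geq2$, every factor is the identity. For $n=1$, the $i$-th factor is conjugation by $\tau_{c_i}(k_i)$, which is nearly central because $\tau_{c_i}$ is a group isomorphism. So $\gamma$ differs from $\prod_i\tau_{c_i}(k_i)$ by a central element, and central elements are nearly central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
(1) Since $M$ is simply connected, Proposition \ref{P:key} applies to every element of $\pi_1(L_0)$. So this group acts trivially on the higher homotopy groups, and all its squares are central. Its quotient by the center then has exponent at most two, and is therefore abelian.

(2) Let $L$ be any leaf, and let $L_0$ be a principal leaf in a tube $P\times_KD$ around $L$. Choose $v\in L_0\cap D$. The bundle projection $P\to L$ factors as
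\[
P\longrightarrow L_0\overset{\phi}{\longrightarrow}L,
\]
where the first map is $u\mapsto[u,v]$. We use a point of $P$ and its images as base points. Let $f\colon L\to BK$ classify $P$. The exact sequence of the homotopy fibration $P\to L\to BK$ gives, for all $n\geq1$,
\[
I_n:=\ker\big(f_*\colon\pi_n(L)\to\pi_n(BK)\big)
=\operatorname{im}\big(\pi_n(P)\to\pi_n(L)\big)\subseteq\phi_*\pi_n(L_0).
\]
The subgroup $I_1$ has finite index in $\pi_1(L)$, because $\pi_1(BK)=\pi_0(K)$ is finite. By part (1) and the inclusions above, $I_1$ is nilpotent and acts trivially on $I_n$ for $n\geq2$. It also acts trivially on $\pi_n(L)/I_n$, since $f_*$ embeds this quotient equivariantly in $\pi_n(BK)$ and $f_*(I_1)=1$. Thus the finite cover of $L$ with fundamental group $I_1$ is a nilpotent space.
\end{proof}

\section{The fundamental group of a principal leaf}\label{S:pi1}

Given Proposition \ref{P:key}, Theorem \ref{T:B} is a statement about groups. A finite non-abelian $2$-group $G$ is \emph{extraspecial} if its center $Z(G)$ has order two and $G/Z(G)$ is elementary abelian. Every such group is a central product of copies of $Q_8$ and at most one copy of $D_8$ \cite[Theorem 2.2.11]{LGM02}. In the next proof we sort generators by their squares, as in \cite[Section 4]{RKS24}. Collecting the centers into a single factor makes the classification of admissible quadratic forms given there unnecessary.

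\begin{lemma}\label{L:group}
Let $\Gamma$ be a group generated by finitely many nearly central elements. Then $\Gamma=A\times K_2$, where $A$ is abelian with no element of order two, and $K_2$ has the form \eqref{E:K2}.
\end{lemma}

\begin{proof}
All squares in $\Gamma$ are central, so $Z(\Gamma)$ has finite index and is finitely generated. Write $Z(\Gamma)=A\times T$, where $T$ consists of the elements whose order is a power of two.

A non-central generator $k$ is conjugate to $k^{-1}\neq k$. The central element $k^2$ therefore equals $k^{-2}$, and $k$ has order four. If two generators $k,l$ do not commute, then each inverts the other, so
\[
k^2=klk^{-1}l^{-1}=l^{-2}=l^2.
\]
Let $z_1,\dots,z_r$ be the distinct squares of the non-central generators, and let $N_i$ be generated by the non-central generators with square $z_i$. By the displayed identity, the groups $N_i$ commute with one another, and $N_i/\langle z_i\rangle$ is a finite elementary abelian $2$-group. It follows that $Z(N_i)\subseteq T$, and that $N_i/Z(N_i)$ is a non-zero vector space over $\Z_2$.

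Among the generators of $N_i$, choose some which project to a basis of this space, and let $G_i$ be the group they generate. Then $G_i/\langle z_i\rangle\to N_i/Z(N_i)$ is an isomorphism. Hence $N_i=G_iZ(N_i)$ and $Z(G_i)=G_i\cap Z(N_i)=\langle z_i\rangle$. So $G_i$ is extraspecial. It is not $D_8$, because it is generated by elements of order four.

The group $K_2=TG_1\cdots G_r$ is a finite $2$-group, and $\Gamma=AK_2=A\times K_2$. Multiplication defines a surjective homomorphism $T\times\prod_iG_i\to K_2$. If $tg_1\cdots g_r=1$, then each $g_i$ commutes with $G_i$, so $g_i\in\langle z_i\rangle$. Conversely, each choice of elements $g_i\in\langle z_i\rangle\subseteq T$ determines a unique such $t$. So the kernel is isomorphic to $\Z_2^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
The group $\pi_1(L_0)$ is finitely generated. By Proposition \ref{P:key} it satisfies the hypothesis of Lemma \ref{L:group}, which gives a splitting. In any splitting as in the theorem, $K_2$ is a quotient of $\pi_1(L_0)$, so the lemma also applies to $\Gamma=K_2$. In that case the factor $A$ of the lemma is trivial, because $K_2$ is a finite $2$-group.
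\end{proof}

\section{The virtually nilpotent case}\label{S:virtual}

\begin{proof}[Proof of Theorem \ref{T:C}]
Let $L$ be a leaf and let $L_0$ be a principal leaf in a tube around $L$. The bundle $L_0\to L$ has compact fiber, so the image of $\pi_1(L_0)$ has finite index in $\pi_1(L)$. It is therefore enough to consider $L_0$.

Let $\Lambda\subseteq\pi_1(M)$ be a nilpotent subgroup of finite index. Let $G$ consist of the elements of $\pi_1(L_0)$ which are products of squares and map into $\Lambda$. In a finitely generated group the squares generate a subgroup of finite index, so $G$ has finite index in $\pi_1(L_0)$. By Proposition \ref{P:key}, the kernel of $G\to\Lambda$ is central in $G$. Hence $G$ is nilpotent.
\end{proof}

\end{document}
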